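\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^\star}
\newcommand{\vs}{v^\star}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Sample Complexity and the Last Iterate of\\ Binary Iterative Hard Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary Iterative Hard Thresholding (BIHT) estimates a sparse direction from the signs of linear measurements. Mazumdar and Mukherjee proved that the original, unnormalized algorithm reaches error $\eps$ with $\widetilde O(s/\eps)$ Gaussian measurements, and asked whether it then stays accurate forever. We determine the sample complexity up to a constant factor and answer their question in the negative.

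With $O\big(\frac s\eps\log\frac{en}{s\eps}\big)$ measurements, BIHT recovers every $s$-sparse unit vector in $\R^n$ to error $\eps$ within $\lceil\log_2\log_2(1/\eps)\rceil$ iterations. From then on, its root-mean-square error is at most $\eps$ over every horizon. We show that every decoder needs this many Gaussian measurements, logarithms included.

Individual late iterates can nevertheless fail, even without noise. For fixed $3\le s<n$ and any prescribed initialization, with probability tending to one as the number of measurements grows, there is a target on which the error of BIHT exceeds $1/8$ infinitely often.
\end{abstract}

\section{Introduction}

One-bit compressed sensing \cite{BB} asks for an estimate of an $s$-sparse unit vector $\xs\in\R^n$ from
\[
y=\sign(A\xs)\in\{\pm1\}^m .
\]
Throughout this paper, $A\in\R^{m\times n}$ has independent standard Gaussian entries. We study \emph{universal} recovery: with probability $1-\rho$, one draw of $A$ must allow Euclidean error at most $\eps$ for all targets at once.

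Jacques, Laska, Boufounos and Baraniuk \cite{JLBB} showed that any sparse unit vector consistent with $y$ is accurate once $m\gtrsim\eps^{-1}(s\log(n/\eps)+\log(1/\rho))$. Their result gives no efficient way to find such a vector. The lower bound of Acharya, Bhattacharyya and Kamath \cite{ABK}, valid for arbitrary matrices, is $\Omega(s\log(n/s)+s/\eps)$. As a practical decoder, \cite{JLBB} introduced BIHT, the iteration
\begin{equation}\label{eq:biht}
x_{t+1}\in\cT_s\Big(x_t+\frac{\sqrt{2\pi}}{2m}A^\top\big(y-\sign(Ax_t)\big)\Big).
\end{equation}
Here $\cT_s$ keeps $s$ entries of largest magnitude, and the estimate at time $t$ is the direction of $x_t$.

The first convergence proofs concerned \emph{normalized} BIHT, which rescales each iterate to unit length. Following Friedlander, Jeong, Plan and Y{\i}lmaz \cite{FJPY}, Matsumoto and Mazumdar \cite{MM} showed that it succeeds with $O(m_\star\sqrt{\log(1/\eps)})$ measurements, where
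\[
m_\star=\frac1\eps\Big(s\log\frac{en}{s\eps}+\log\frac1\rho\Big).
\]
Their tool was a restricted approximate invertibility condition (RAIC). Later work extends the rate $\widetilde O(s/m)$ to other quantizers \cite{CY} and to instance-optimal guarantees \cite{CM}, and proves lower bounds for approximately sparse signals \cite{CMY}.

Mazumdar and Mukherjee \cite{src} then analyzed \eqref{eq:biht} itself. With $O(m_\star\sqrt{\log(1/\eps)})$ measurements, it reaches error $\eps$ in $O(\log(1/\eps))$ steps and keeps it for $\Omega(\eps^{-2})$ more. They obtained accuracy at all later times for targets with no nonzero entry below $\eps$ in magnitude. They also built a non-Gaussian matrix that satisfies RAIC but on which BIHT fails at a late iteration. They left open whether Gaussian matrices give accuracy at all later times for every target and initialization.

\subsection{Our Results}

\paragraph{BIHT is optimal up to a constant factor.} We first strengthen the main theorem of \cite{src} in the number of measurements, the number of iterations, and the horizon.

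\begin{theorem}[Informal version of Theorems \ref{thm:upper} and \ref{thm:lower}]
With $O(m_\star)$ measurements, BIHT is $\eps$-accurate after $T=\lceil\log_2\log_2(1/\eps)\rceil$ iterations, for every target and initialization. Its root-mean-square error over iterations $T,\dots,N$ is at most $\eps$ for every $N\ge T$. For $2\le s\le n$, every decoder needs $\Omega(m_\star)$ Gaussian measurements.
\end{theorem}

The upper bound also holds for normalized BIHT. To our knowledge, no efficient decoder was previously known to work with $O(m_\star)$ Gaussian measurements.

\paragraph{The last iterate fails without noise.} The average over iterations cannot be replaced by a maximum, or even by a limit superior.

\begin{theorem}[Informal version of Theorem \ref{thm:recur}]
Fix $3\le s<n$ and an initialization. With probability $1-o(1)$ as $m\to\infty$, there is a target for which the error of BIHT exceeds $1/8$ at least once in every $O(m^2)$ iterations.
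\end{theorem}

The question of \cite{src} therefore has a negative answer, and more measurements do not help. Theorem \ref{thm:wide} shows that late failure also occurs when $m\ll n$.

\section{Preliminaries}

\subsection{Notation}

Norms are Euclidean unless marked, $a_1,\dots,a_m$ are the rows of $A$, $\be_j$ are the standard basis vectors, and $\sign(0)=1$. A row \emph{separates} two points if it gives them different signs. We write $\bar x=x/\|x\|$ and $\bar 0=0$. The map $\cT_U$ zeroes all coordinates outside $U$. Ties in $\cT_s$ are broken arbitrarily. Put
\[
\lambda=\frac{\sqrt{2\pi}}m,\qquad h(p,q)=\frac\lambda2A^\top\big(\sign(Ap)-\sign(Aq)\big).
\]
Then \eqref{eq:biht} reads $x_{t+1}\in\cT_s(x_t+h(\xs,x_t))$, and $\E h(p,q)=\bar p-\bar q$ for fixed $p,q$.

A \emph{target} is an $s$-sparse unit vector. An \emph{initialization} is an $s$-sparse unit vector or zero. Along a trajectory, let
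\[
r_t=\|x_t\|,\quad u_t=\bar x_t,\quad e_t=\|u_t-\xs\|,\quad d_t=|r_t-1|,\quad \omega_t=1-\ip{u_t}{\xs}.
\]
Note that $e_t^2/2\le\omega_t\le2$. Outside Appendix \ref{app:recur}, the constants $c,C$ and those hidden in $\lesssim$ are absolute. Standard concentration and net estimates are as in \cite{Ver}.

\subsection{Deterministic Tools}

\begin{lemma}[Hard thresholding]\label{lem:ht}
Let $x\in\cT_s(v)$ and let $z$ be $s$-sparse. Then \textup{(i)} $\|x-z\|\le2\|v-z\|$; \textup{(ii)} $x\in\cT_s(\cT_Uv)$ whenever $U\supseteq\supp x$; and \textup{(iii)} $\|x\|=\ip v{\bar x}\ge\ip v{\bar z}$.
\end{lemma}
\begin{proof}
Part (i) follows from $\|v-x\|\le\|v-z\|$. For (ii), only discarded entries are zeroed. For (iii), $x$ is a restriction of $v$ of largest norm among restrictions to $s$ coordinates.
\end{proof}

\subsection{Random Matrix Tools}

\begin{definition}[RAIC, after \cite{FJPY,MM}]
Let $\psi(e)=\sqrt{\delta e}+\delta$. The matrix $A$ satisfies $(k,\delta)$-RAIC if
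\[
\|\cT_Uh(p,q)-(p-q)\|\le\psi(\|p-q\|)
\]
whenever $|U|\le k$, the vectors $p,q$ are supported on $U$, $\|p\|=1$ and $\|q\|\in\{0,1\}$.
\end{definition}

\begin{proposition}[Sharp RAIC]\label{prop:raic}
Let $1\le k\le n$, $0<\delta\le1/2$ and $0<\rho<1$. If $m\ge\frac{C_0}\delta\big(k\log\frac{en}{k\delta}+\log\frac1\rho\big)$ for a large absolute constant $C_0$, then $A$ satisfies $(k,\delta)$-RAIC with probability at least $1-\rho$.
\end{proposition}
\begin{proof}
Let $D=k\log(en/k)+k\log(em/k)+\log(1/\rho)$ and $\delta_0=D/m$. Taking $C_0$ large makes $\delta_0/\delta$ as small as we wish. It therefore suffices to prove the bound $C(\sqrt{\delta_0\|p-q\|}+\delta_0)$ for $|U|=k$.

For each such $U$, restrict the rows to $\R^U$. Almost surely, any $k$ of them are linearly independent. A \emph{vertex} is a unit vector of $\R^U$ orthogonal to $k-1$ rows, which we call its defining rows. For vertices $\hat p,\hat q$, let $h'(\hat p,\hat q)$ be $\cT_Uh(\hat p,\hat q)$ with the defining rows of both omitted from the sum.

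Fix the indices of the defining rows and the two orientations, and condition on those rows. For a unit $w\in\R^U$, the other rows contribute independent terms to $m\ip{h'(\hat p,\hat q)}w$. Each term is bounded in magnitude by $\sqrt{2\pi}\|Pa_i\|\one\{a_i\text{ separates }\hat p,\hat q\}$, where $P$ projects onto the span of $\hat p,\hat q,w$. The indicator depends only on the direction of $Pa_i$, so it is independent of $\|Pa_i\|$. Its mean is at most $\|\hat p-\hat q\|/2$. Hence the $j$th absolute moment of a term is at most $C^jj!\|\hat p-\hat q\|$.

Apply Bernstein's inequality and take a union bound over the sets $U$, the at most $4(em/k)^{2k}$ pairs of vertices, and a $\frac12$-net of $5^k$ vectors $w$. The omitted rows shift the mean by at most $4k/m$. So, with probability $1-\rho/2$, all pairs satisfy
\begin{equation}\label{eq:vertex}
\|h'(\hat p,\hat q)-(\hat p-\hat q)\|\lesssim\sqrt{\delta_0\|\hat p-\hat q\|}+\delta_0 .
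\end{equation}
By another union bound, with probability $1-\rho/2$ every $2k\times k$ submatrix has operator norm $O(\sqrt D)$, and $\|\cT_UA^\top\one\|\lesssim\sqrt{mD}$ for all $U$. In particular, any $2k$ rows contribute $O(\sqrt{kD}/m)=O(\delta_0)$ to $\cT_Uh$.

Now let $p\in\R^U$ be any unit vector. The cone $\{x\in\R^U:\sign(\ip{a_i}p)\ip{a_i}x\ge0\ \forall i\}$ is pointed and contains $p$, so $p$ is a nonnegative combination of vertices in this cone. Each of these vertices has the same signs as $p$ outside its defining rows. Thus $h'$ vanishes on any two of them, and \eqref{eq:vertex} puts them within $O(\delta_0)$ of each other. A small spherical cap generates a convex cone, so $p$ is within $O(\delta_0)$ of each of them.

Choose such vertices $\hat p,\hat q$ for unit $p,q$. Then $\cT_Uh(p,q)$ and $h'(\hat p,\hat q)$ differ in at most $2k$ rows, and \eqref{eq:vertex} gives the bound. For $q=0$, observe that $h(p,0)$ equals $\frac12h(p,-p)-\frac\lambda2A^\top\one$, apart from the at most $k-1$ rows orthogonal to $p$.
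\end{proof}

The error in RAIC is automatically smaller in the direction of the target.

\begin{lemma}[Radial error]\label{lem:radial}
Assume $(k,\delta)$-RAIC, let $U,p,q$ be as in its definition, and put $e=\|p-q\|$. Then $|\ip{h(p,q)-(p-q)}p|\le2e\,\psi(e)$.
\end{lemma}
\begin{proof}
For $e\ge1/2$ this is Cauchy--Schwarz. Otherwise, for nonzero $x\in\R^U$ let
\[
\xi(x)=\cT_Uh(p,x)-(p-\bar x),\qquad F(x)=\lambda\sum_i\big(-\sign(\ip{a_i}p)\ip{a_i}x\big)_+-\|x\|+\ip px .
\]
Then $F(x)=-\ip{\xi(x)}x$ and $F(p)=0$. Along $q_t=p+t(q-p)$, the derivative of $F$ is $\ip{\xi(q_t)}{p-q}$ for almost every $t$. Therefore
\[
\ip{\xi(q)}p=\ip{\xi(q)}{p-q}-F(q)=\int_0^1\ip{\xi(q)-\xi(q_t)}{p-q}\,dt .
\]
Since $\|\bar q_t-p\|\le e$, RAIC gives $\|\xi(q_t)\|\le\psi(e)$ for all $t\in[0,1]$.
\end{proof}

\section{Overview of Techniques}

\paragraph{Vertices in place of nets.} A proof of RAIC by nets must handle the rows that separate a point from its net point. A union bound over these rows costs a factor $\sqrt{\log(1/\delta)}$. Proposition \ref{prop:raic} instead describes each cell of the tessellation by $k-1$ rows, which leaves all the other rows independent. This is the sample compression idea of Littlestone and Warmuth \cite{LW}. The matching lower bound is a second moment argument, similar to the one for the u-function perceptron in \cite{APZ}.

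\paragraph{Large errors restore the norm.} We use the comparison of $x_{t+1}$ with $r_t\xs$ introduced in \cite{src}. We add two inequalities showing that an error $e_t\gg\delta$ pushes $r_t$ toward $1$. They keep the norm so close to $1$ at early times that the doubly exponential convergence of \cite{MM} carries over. At later times they give a potential function that pays for all large errors.

\paragraph{Small errors can drain it.} When $e_t\lesssim\delta$, the norm can decrease. As in the example of \cite{src}, a false coordinate may take the place of a tiny true one, after which no vector on the current support fits the labels. The population update multiplies the component orthogonal to $\xs$ by $1-1/r_t$, so it is unstable for $r_t<1/2$. The error then grows until the norm recovers. Similar bursts are known for gradient descent with large steps \cite{LBD,DNL}.

Two further ideas produce this behavior in a Gaussian matrix. First, at scale $1/m$ the hyperplanes near a point form a Poisson process, and with positive probability its correction field is close to one of our own design. For $s\ge3$ there are many nearly independent points to try. Second, we design the field so that every burst ends by restarting the drain.

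\section{Main Results}

\subsection{The Optimal Number of Measurements}

\begin{theorem}[Uniform convergence]\label{thm:upper}
Let $1\le s\le n$, $0<\eps\le1/4$, $0<\rho<1$ and $T=\lceil\log_2\log_2(1/\eps)\rceil$. If $m\ge Cm_\star$, then with probability at least $1-\rho$, for every target and every initialization,
\begin{enumerate}
\item[(a)] $e_t\le\eps$ for $T\le t\le T+\eps^{-2}$;
\item[(b)] $\displaystyle\frac1{N-T+1}\sum_{t=T}^Ne_t^2\le\eps^2$ for every $N\ge T$.
\end{enumerate}
In particular, the average of $u_T,\dots,u_N$ is within $\eps$ of $\xs$ for every $N\ge T$.
\end{theorem}

\begin{proof}
Let $\delta=c\eps$ with $c$ small. By Proposition \ref{prop:raic}, we may assume $(\min\{3s,n\},\delta)$-RAIC. Nothing else about $A$ is used.

\emph{One step.} Let $U$ be the union of the supports of $\xs,x_t,x_{t+1}$. By Lemma \ref{lem:ht}(ii), RAIC and Lemma \ref{lem:radial}, we have $x_{t+1}\in\cT_s(v)$ with
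\begin{equation}\label{eq:dense}
v=\xs+(r_t-1)u_t+\xi,\qquad\|\xi\|\le\psi(e_t),\qquad|\ip\xi{\xs}|\le2e_t\psi(e_t).
\end{equation}
Put $\beta_t=(2e_t+e_{t+1})\psi(e_t)$, which bounds both $|\ip\xi{\xs}|$ and $|\ip\xi{u_{t+1}}|$. Lemma \ref{lem:ht}(iii) says that $r_{t+1}=\ip v{u_{t+1}}\ge\ip v{\xs}$. Hence
\begin{align}
r_{t+1}-1&\le d_t-\omega_{t+1}+\beta_t,\label{eq:I}\\
1-r_{t+1}&\le(1-r_t)(1-\omega_t)+\beta_t.\label{eq:II}
\end{align}
Together these give $d_{t+1}\le d_t+\beta_t$. Next, $v-r_t\xs=(r_t-1)(u_t-\xs)+\xi$, and the triangle inequality gives $\max\{r_t,r_{t+1}\}e_{t+1}\le2\|x_{t+1}-r_t\xs\|$. By Lemma \ref{lem:ht}(i),
\begin{equation}\label{eq:III}
\max\{r_t,r_{t+1}\}\,e_{t+1}\le4\big(d_te_t+\psi(e_t)\big).
\end{equation}

\emph{Part (a).} At $t=0$ we have $v=\xs+\xi$. So $\|x_1-\xs\|\le2\psi(2)\le4\sqrt\delta$, which gives $d_1\le4\sqrt\delta$ and $e_1\le8\sqrt\delta$. Let $t_1\le\infty$ be the first $t\ge1$ with $d_t>1/20$. For $1\le t<t_1$, \eqref{eq:III} yields
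\begin{equation}\label{eq:half}
e_{t+1}\le\tfrac{80}{19}\big(\tfrac1{20}e_t+\sqrt{\delta e_t}+\delta\big)\le\tfrac12e_t+25\delta .
\end{equation}
Consequently $\beta_t\lesssim4^{-t}\delta+\delta^2$ in this range, and
\begin{equation}\label{eq:drift}
d_t\lesssim\sqrt\delta+t\delta^2\qquad(1\le t\le t_1).
\end{equation}
Thus $t_1\gtrsim\delta^{-2}$. For small $c$, it follows that $t_1$ exceeds both $2T+\eps^{-2}$ and $1/\delta$.

For $1\le t\le1/\delta$, \eqref{eq:drift} gives $d_te_t\lesssim\sqrt{\delta e_t}$, so $e_{t+1}\lesssim\psi(e_t)$. For small $c$, the quantity $E_t=\max\{1,2e_t/\eps\}$ then satisfies $E_1\le\eps^{-1/2}$ and $E_{t+1}\le\sqrt{E_t}$. Hence $E_T\le\eps^{-2^{-T}}\le2$, that is, $e_T\le\eps$. By \eqref{eq:half}, $e_t\le\eps$ for all $T\le t\le t_1$.

\emph{Part (b).} Let $\chi_t=\one\{r_t\ge1\}$ and $\Phi_t=(r_t-1)_++\frac32(1-r_t)_++\chi_t\omega_t$. We claim that
\begin{equation}\label{eq:pot}
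\Phi_{t+1}\le\Phi_t-\tfrac12\chi_t\omega_t-\tfrac14(1-\chi_t)d_t\omega_t+\tfrac32\beta_t .
\end{equation}
There are three cases.
\begin{itemize}
\item If $\chi_{t+1}=1$, then $\Phi_{t+1}\le d_t+\beta_t$ by \eqref{eq:I}. This suffices because $\omega_t\le2$.
\item If $\chi_{t+1}=\chi_t=0$, then $\Phi_{t+1}\le\Phi_t-\frac32d_t\omega_t+\frac32\beta_t$ by \eqref{eq:II}.
\item If $\chi_{t+1}=0$ and $\chi_t=1$, then $d_{t+1}\le d_t(\omega_t-1)+\beta_t$ by \eqref{eq:II}. For $\omega_t\le1$ this gives $\Phi_{t+1}\le\frac32\beta_t$. For $\omega_t>1$, use also $d_{t+1}\le1$ to get $\Phi_{t+1}\le d_t+\beta_t+\frac12\omega_t$.
\end{itemize}
Put $\kappa_t=\min\{d_t,1\}e_t^2$. Summing \eqref{eq:pot} gives $\sum_{t=1}^N\kappa_t\lesssim1+\sum_{t=1}^N\beta_t$.

If $r_{t+1}<1/2$, then $e_{t+1}^2\le2\kappa_{t+1}$. Otherwise \eqref{eq:III} gives $e_{t+1}\le8\min\{d_t,1\}e_t+8\psi(e_t)$. In both cases $e_{t+1}^2\lesssim\kappa_{t+1}+\kappa_t+\psi(e_t)^2$. For $0<\alpha<1$ we have $\psi(e)\le\alpha e+2\delta/\alpha$, and therefore
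\[
\sum_{t=1}^Ne_t^2\lesssim1+\sum_{t=1}^N\big(\beta_t+\psi(e_t)^2\big)\lesssim1+\alpha\sum_{t=1}^Ne_t^2+\frac{N\delta^2}{\alpha^3}.
\]
A small constant $\alpha$ gives $\sum_{t=1}^Ne_t^2\lesssim1+N\delta^2$. If $N>t_1$, this is $O(N\delta^2)$ and $N\ge2T$, so (b) holds for small $c$. If $N\le t_1$, we have already bounded each term by $\eps^2$.
\end{proof}

\paragraph{Remark.} For normalized BIHT, \eqref{eq:III} gives $e_{t+1}\le4\psi(e_t)$ at every step. So $O(m_\star)$ measurements give $e_t\le\eps$ for all $t\ge T$, which removes the factor $\sqrt{\log(1/\eps)}$ from \cite{MM}.

\begin{theorem}[Lower bound for every decoder]\label{thm:lower}
There is an absolute $c>0$ with the following property. Let $2\le s\le n$, $0<\eps\le c$, $0<\rho\le1/4$ and $m\le cm_\star$. Then with probability greater than $\rho$, there are two targets at distance more than $2\eps$ with identical measurements.
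\end{theorem}
\begin{proof}
The product $m\eps$ is at most $3c$ times one of $\log(1/\rho)$, $s\log(en/s)$ and $s\log(1/\eps)$. In the first case, two fixed targets at angle $3\eps$ have identical measurements with probability $(1-3\eps/\pi)^m>\rho$.

For the other cases, put $k=s-1$ and $b_i=2\eps|A_{in}|$. Call a $k$-sparse unit vector $z$ with $z_n=0$ \emph{free} if $|\ip{a_i}z|>b_i$ for all $i$. If $z$ is free, the directions of $z\pm2\eps\be_n$ are the required targets.

Condition on the $b_i$. Let $g,g'$ be standard Gaussians with correlation $\varrho$, and define
\[
q_i=\Pr(|g|\le b_i),\qquad f(\varrho)=\sum_i\frac{\operatorname{Cov}(\one\{|g|\le b_i\},\one\{|g'|\le b_i\})}{(1-q_i)^2}.
\]
Let $z,z'$ be independent samples from a distribution on such vectors, and let $Z$ be the mass that it gives to the free ones. Then $\E Z^2/(\E Z)^2\le\E e^{f(\ip z{z'})}$. If the right side is at most $3$, a free vector exists with conditional probability at least $1/3$.

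The indicators are even functions. By their Hermite expansions, $f$ is a power series in $\varrho^2$ with nonnegative coefficients and no constant term. Hence $f(\varrho)/\varrho^2$ is nondecreasing in $|\varrho|$. The $i$th covariance is at most $b_i$ at $\varrho=1$. Bounding the joint density shows that it is at most $b_i^2/\sqrt\eps$ at $\varrho^2=1-\eps$. Also $1/(1-q_i)\lesssim e^{b_i^2}$. By Markov's inequality, with probability at least $9/10$ over the $b_i$,
\begin{equation}\label{eq:f}
f(\varrho)\lesssim m\eps\varrho^2\ \text{ for all }\varrho,\qquad f(\varrho)\lesssim m\eps^{3/2}\varrho^2\ \text{ for }\varrho^2\le1-\eps .
\end{equation}
Since $\frac9{10}\cdot\frac13>\rho$, it remains to choose a distribution with $\E e^{f(\varrho)}\le3$, where $\varrho=\ip z{z'}$.

Suppose $m\eps\le3cs\log(en/s)$. Take $k$ disjoint blocks of $L=\lfloor(n-1)/k\rfloor\ge n/(2s)$ coordinates in $[n-1]$. Put $\pm k^{-1/2}$, with a random sign, at one uniform position in each block. Then $\varrho$ is the average of $k$ independent symmetric variables $X\in\{0,\pm1\}$ with $\E e^{X^2\log(1+L)}=2$. So $\E e^{c_1k\log(1+L)\varrho^2}\le2$ for an absolute $c_1>0$. As $k\log(1+L)\gtrsim s\log(en/s)$, the first bound in \eqref{eq:f} suffices for small $c$.

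Suppose $m\eps\le3cs\log(1/\eps)$ and $s\ge3$. Take $z$ uniform on the unit sphere of the first $k$ coordinates, so that $\E e^{c_1k\varrho^2}\le2$. Where $\varrho^2\le1-\eps$, \eqref{eq:f} gives $f(\varrho)\le c_1k\varrho^2$. The complement has probability at most $\eps^{(k-1)/2}\le\eps^{s/6}$, and there $e^{f(\varrho)}\le\eps^{-s/6}$. The total is at most $3$.

Finally, suppose $m\eps\le6c\log(1/\eps)$ and $s=2$. Divide a half-circle in a coordinate plane into $\lfloor\pi/(3\eps)\rfloor$ equal arcs. Each row cuts one uniformly random arc. By the coupon collector bound, some arc is uncut with probability at least $1/2$, and its endpoints are the required targets.
\end{proof}

\subsection{Late Iterate Behavior: Failure with Gaussian Measurements}

\begin{theorem}[The error returns infinitely often]\label{thm:recur}
Fix $2\le s<n$. There are $C_n,c_n>0$ for which the following holds. Say that BIHT \emph{fails recurrently} from $x_0$ if there is a target such that, for every way of breaking ties, every block of $C_nm^2$ consecutive iterations contains a time $t$ with $e_t>1/8$.
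\begin{enumerate}
\item[(a)] Let $s\ge3$ and let $x_0$ be any initialization independent of $A$. Then BIHT fails recurrently from $x_0$ with probability $1-o(1)$ as $m\to\infty$, uniformly in $x_0$.
\item[(b)] Let $s=2$. Then BIHT fails recurrently from $\be_1$ with probability at least $c_n$ for all large $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:recur}.
\end{proof}

Taking $m\asymp\eps^{-1}\log(1/\eps)$ shows that the window in Theorem \ref{thm:upper}(a) is optimal in $\eps$, up to a factor $\log^2(1/\eps)$. The two excluded sparsity levels admit no late failure. For $s=1$ this is \cite[Theorem 4.2]{src}. The proof of that theorem also covers $s=n$, because it needs large entries only to ensure that thresholding retains the target's support.

Theorem \ref{thm:recur} has $m\gg n$. For wide matrices, the mechanism of \cite[Theorem 4.3]{src} can be found in a single Gaussian row.

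\begin{theorem}[Late failure for wide matrices]\label{thm:wide}
Let $s=2$ and $m^4\le n\le e^{\sqrt m}$. With probability $1-o(1)$ as $m\to\infty$, there are a target and a unit initialization such that $e_t>1/8$ at some time $t\gtrsim m^3$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:wide}.
\end{proof}

\section{Discussion}

With $O(m_\star)$ noiseless measurements, BIHT is accurate if one stops it early, averages its directions, or normalizes each step. Simply running it for longer is not universally safe.

The failure theorems have limits. Their targets depend on $A$, as universal recovery permits. The constants in Theorem \ref{thm:recur} come from a rare local configuration, so the theorem says little about practical values of $m$. We have not determined the late behavior when $s$ grows with $m$, or for a typical target. Theorem \ref{thm:lower} concerns Gaussian matrices, and other designs may need fewer measurements.

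\appendix

\section{Deferred proofs: recurrent failure}\label{app:recur}

Fix $2\le s<n$. We choose a large constant $M$ and then small constants $\theta,\sigma,\zeta$, in this order. Each depends only on $n$ and the earlier choices. Finally we take $m$ large. Constants in $O(\cdot)$ depend only on $n$. Those in the terms $O(\,\cdot/M)$ do not involve $M$, and $M$ is chosen to make these terms small. ``Boundedly many'' means at most a number that may depend on all the parameters but not on $m$.

\subsection{Local coordinates and the design}

A \emph{site} is a unit vector $z$ supported on $[s-1]$ whose entries there are at least $1/(2\sqrt s)$. Choose an orthonormal basis of $z^\perp$ that begins with $f_1=\be_{s+1}$, $f_2=\be_s$ and then $\be_{s+2},\dots,\be_n$. We call these coordinates \emph{light}. The remaining $s-2$ basis vectors are supported on $[s-1]$. Let $E$ be the span of those vectors and $f_2$. The target will use $f_2$, and $f_1$ will be the false coordinate.

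A vector in $z^\perp$ is \emph{admissible} if at most one of its light coordinates is nonzero. Write points and rows as
\[
x=pz+w=p(z+\lambda v)\quad(p>0),\qquad a=\lambda bz-g,\qquad w,v,g\in z^\perp .
\]
The row $(g,b)$ has hyperplane $\ip gv=b$. For a collection of rows, let $G(v)=\sum\sign(b)g$ and $B(v)=\sum|b|$, where the sums run over those rows that separate $z$ from $z+\lambda v$. The collection contributes $\lambda^2B(v)z-\lambda G(v)$ to $h(z,x)$. Checking one row at a time gives
\begin{equation}\label{eq:B}
B(v)=\int_0^1\ip{G(v)-G(tv)}v\,dt .
\end{equation}

Let $\gamma(t)=\max\{1+\sigma t,\ t-1/9\}$, whose corner is at $V=\frac{10}{9(1-\sigma)}$. The designed field is $\Gamma(v)=(\Gamma_j(v_j))_j$, defined as follows.
\begin{itemize}
\item $\Gamma_1(t)=1-\gamma(-t)$ for $t\le0$, $\Gamma_1(t)=\gamma(t)$ for $t\ge\sigma$, and $\Gamma_1$ is linear on $[0,\sigma]$.
\item For $j\ge2$, $\Gamma_j$ is odd and $\Gamma_j(t)=\max\{t/4,\ t-3/4\}$ for $t\ge0$.
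\end{itemize}
Each $\Gamma_j$ is continuous and nondecreasing, vanishes at $0$, and has slope $1$ outside $[-2,2]$.

Let $\nu_1,\dots,\nu_s$ be the unit vertices of a centered regular simplex in $E$, and let $0<\tau\le\zeta^2$. A \emph{cage} is a list of $s$ rows $(g_k,b_k)$ with
\[
\|g_k+f_1/s-\zeta\nu_k\|\le\zeta^2,\qquad b_k=\ip{g_k}{\vs}+\tau',
\]
for some $0<\tau'\le\tau$ and some $\vs\in E$ with $\|\vs-\theta f_2\|\le\zeta$. Its target $\xs$ is the direction of $z+\lambda\vs$, which is $s$-sparse. Cage rows have label $+1$ and $b_k=O(\zeta)$. Row $k$ is mismatched at $v$ exactly when $\ip{g_k}{v-\vs}>\tau'$. Since $\max_k\ip{\nu_k}u\ge\|u\|/(s-1)$ on $E$,
\begin{equation}\label{eq:simplex}
\max_k\ip{g_k}u\ge\zeta\|u\|/s,\qquad\min_k\ip{g_k}u\le-\zeta\|u\|/s\qquad(u\in E).
\end{equation}
A site is \emph{trapping} if it has a cage and the field $G$ of all the other rows satisfies
\begin{equation}\label{eq:G}
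\|G(v)-\Gamma(v)\|\le\zeta(1+\|v\|)
\end{equation}
for all $\|v\|\le\log^2m$.

\subsection{Dynamics at a trapping site}

In this subsection, $z$ is trapping and $A$ satisfies $(n,\delta)$-RAIC with $\delta=O(\log m/m)$. Tildes denote the update before thresholding, and primes denote the next iterate. For an iterate with $p\in[0.4,1.1]$, we use three terms. It is
\begin{itemize}
\item \emph{near} if $v$ is admissible and $\|v\|_\infty\le M$;
\item \emph{far} if $\|v\|_\infty>M$ and $\|w\|\le p$;
\item \emph{caught} if $\|v-\vs\|\le s\tau/\zeta$.
\end{itemize}

\paragraph{Near iterates.} Let $K(v)$ be the fraction of mismatched cage rows. By \eqref{eq:B}, \eqref{eq:G} and $h(\xs,x)=h(z,x)-h(z,\xs)$,
\begin{align}
\tilde v&=v-\tfrac1p\big(\Gamma(v)-K(v)f_1-\tfrac\theta4f_2\big)+O(\zeta),\label{eq:nearv}\\
p'&=p+\lambda^2\Big(\sum_j\int_0^{v_j}t\,\Gamma_j'(t)\,dt-\frac{\theta^2}8+O(\zeta)\Big).\label{eq:nearp}
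\end{align}
Thresholding keeps the coordinates in $[s-1]$. So $v'$ is $\tilde v$ with all light coordinates but a largest one set to zero.

If $|v_1|\ge\sigma$, then $K(v)=\one\{v_1<0\}$, and so
\begin{equation}\label{eq:phi}
|\tilde v_1|=\phi_p(|v_1|)+O(\zeta),\qquad\phi_p(t)=|\gamma(t)/p-t| .
\end{equation}
The function $\phi_p$ fixes $t_p=1/(2p-\sigma)$ whenever $t_p\le V$.

If $v_1=0$ and the iterate is not caught, then
\begin{equation}\label{eq:kick}
|\tilde v_1|=K(v)/p+O(\zeta),\qquad 1/s\le K(v)\le1-1/s .
\end{equation}
For $v\in E$ this follows from \eqref{eq:simplex}. For $v\notin E$ we have $v_2=0$, so the projection of $v-\vs$ onto $E$ has norm at least $\theta/2$. The rest of $v-\vs$ changes $\ip{g_k}{v-\vs}$ by only $O(\zeta^2)$, and \eqref{eq:simplex} applies again.

The \emph{trap} is the set of near iterates with $\big||v_1|-t_p\big|\le\sqrt\zeta$ and $|v_j|\le\sqrt\zeta$ for all $j\ge2$.

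\begin{lemma}[Entering the trap]\label{lem:enter}
From a near iterate that is not caught and has $p\in[0.545,1.05]$, BIHT reaches the trap in boundedly many steps, with $p\in[0.54,1.06]$.
\end{lemma}
\begin{proof}
Over boundedly many near steps, $p$ changes by $o(1)$. We absorb this change into the $O(\zeta)$ terms and treat $p$ as constant. For $j\ge2$ we have $\Gamma_j(t)/t\in[1/4,1]$, so
\begin{equation}\label{eq:others}
|\tilde v_j|\le0.9|v_j|+\tfrac\theta2\one\{j=2\}+O(\zeta).
\end{equation}
The function $\phi_p$ is $(1-\sigma/2)$-Lipschitz and $t_p\in[0.47,0.93]$. So for $|v_1|\ge\sigma$,
\begin{equation}\label{eq:contract}
\big||\tilde v_1|-t_p\big|\le(1-\sigma/2)\big||v_1|-t_p\big|+O(\zeta).
\end{equation}
For $|v_1|<\sigma$ we have $|\tilde v_1|\le2$. Hence the iterates stay near.

Next, if an iterate is not caught, then neither is its successor, and either $v_1'=0$ or $|v_1'|\ge\theta/5$. Indeed, if $v_2=0$, then $\tilde v_2\in[\theta/5,\theta/2]$. Thus $v_2'\le\theta/2$, and the first coordinate survives only if its magnitude is at least $\theta/5$. If $v_2\ne0$, then $v_1=0$, and by \eqref{eq:kick} the surviving light coordinate has magnitude at least $1/(2s)>2\theta$.

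By \eqref{eq:others}, after boundedly many steps $|\tilde v_j|\le6\theta$ for all $j\ge2$. From then on, the first coordinate survives whenever $|\tilde v_1|$ lies in $I=[\frac1{2s},\,2t_p-\frac1{2s}]$. By \eqref{eq:contract}, within boundedly many further steps either $|v_1|\in I$ or $v_1=0$. In the second case, \eqref{eq:kick} gives $|v_1'|\in I$. The interval $I$ is invariant under \eqref{eq:contract}. So $|v_1|$ comes within $O(\zeta/\sigma)$ of $t_p$, the other light coordinates stay zero, and the remaining coordinates become $O(\zeta)$.
\end{proof}

\begin{lemma}[Draining the norm]\label{lem:drain}
From the trap with $p\in[0.54,1.06]$, BIHT reaches within $O(m^2/\theta^2)$ steps an admissible far iterate with $p=0.45+O(\sigma)$ and $\|w\|=O(\lambda)$.
\end{lemma}
\begin{proof}
Let $p_c=\gamma(V)/(2V)=0.45+\sigma/20$. Then $t_{p_c}=V$ and $\gamma(t)\ge2p_ct$ for all $t\ge0$.

While the iterate is near and $|\tilde v_1|>\theta$, the first coordinate is the surviving light one. Each non-light coordinate is multiplied by $1-1/(4p)$ up to $O(\zeta)$, and stays below $\sqrt\zeta$ in magnitude. So it suffices to follow $t=|v_1|$ under \eqref{eq:phi}. Whenever $t\le V+\sigma$, the sum in \eqref{eq:nearp} is $O(\sigma)$, and
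\begin{equation}\label{eq:down}
p'\le p-\theta^2\lambda^2/10 .
\end{equation}
While $p\ge p_c+\sigma^2$, we have $t_p\le V-\sigma^2$. Then $\phi_p$ has slope $-(1-\sigma/p)$ within $\sqrt\zeta$ of $t_p$, and $t_p$ moves by $O(\lambda^2)$ per step. So the iterates stay in the trap, and by \eqref{eq:down}, $p$ falls below $p_c+\sigma^2$.

For $|p-p_c|\le2\sigma^2$, we have $\phi_p(t)\ge\phi_p(V)>1.1$ and $\phi_p(t)\ge(2p_c/p-1)t$. If $p$ reaches $p_c-\sigma^2$, then $t$ grows by at least $\sigma^2$ per step. So $t$ exceeds $V+\sigma$ before $p$ reaches $p_c-\frac32\sigma^2$.

For $t>V+\sigma$ we have $\gamma(t)/t\ge2p_c+\sigma/12$, and hence $\phi_p(t)\ge(1+\sigma/10)t$. Thus $t$ exceeds $M$ after boundedly many more steps, during which $p$ changes by $o(1)$.
\end{proof}

\paragraph{Far iterates.} For all $\|v\|\le1/\lambda$,
\[
G(v)=\frac v{\sqrt{1+\lambda^2\|v\|^2}}+O(1+\zeta\|v\|).
\]
For $\|v\|\le\log^2m$ this follows from \eqref{eq:G}. For larger $v$ it follows from RAIC, whose error in these units is $O(\sqrt{\|v\|\log m})=o(\|v\|)$; the cage rows add $O(1)$. Put $r=\|x\|$ and $\omega=1-p/r$. Using \eqref{eq:B} and $\zeta\le1/M$, a far iterate satisfies
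\begin{equation}\label{eq:far}
\tilde w=(1-1/r)w+O(\|w\|/M),\qquad\tilde p=p+\omega+O(\omega/M).
\end{equation}

\begin{lemma}[The burst]\label{lem:burst}
From the iterate given by Lemma \ref{lem:drain}, BIHT reaches within $O(m^2)$ steps a near iterate that is not caught and has $p\in[0.547,0.552]$. On the way, its error exceeds $1/8$.
\end{lemma}
\begin{proof}
Let $H=\|w\|^2+2(p-\frac12)^2$, so that initially $H=0.005+O(\sigma)$. Consider the steps for which the iterate is far and $H\le0.006$. At these steps
\[
0.445\le p\le0.555,\qquad r\le0.561,\qquad|1-2r|\le\tfrac18,\qquad\|w\|^2\le\omega\le\tfrac1{64}.
\]

We first show by induction that \eqref{eq:far} also holds for $(w',p')$, with larger constants. This implies $\|w'\|\ge0.7\|w\|$ and $\omega/2\le p'-p\le0.016$, so the total increase of $p$ is less than $1/8$.

Let $\ell(w)$ be the distance from $w$ to the admissible vectors. Thresholding moves $\tilde x$ by at most $\ell(\tilde w)$, and $\ell(w')\le\ell(\tilde w)\le2\ell(w)+O(\|w\|/M)$. Put $w_0=1/(100\sqrt s)$ and call a step \emph{large} if $\|w\|>w_0$. A step that is not large keeps the coordinates in $[s-1]$, so it has $p'=\tilde p$ and $\ell(w')=0$. Suppose at most $w_0^{-2}$ large steps have occurred. Then $\ell(w)=O(1/M)$, and $\ell(w)=0$ unless $\|w\|\ge w_0/2$. So thresholding moves $\tilde x$ by $O(\|w\|/M)$, which in a large step is also $O(\omega/M)$. This gives \eqref{eq:far} for $(w',p')$. Each large step increases $p$ by at least $w_0^2/2$, so their number never reaches $w_0^{-2}$, and the induction closes.

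Using $\|w\|^2=r^2\omega(2-\omega)$ and $p=r(1-\omega)$, we compute
\[
H'-H=\omega(2-\omega)(1-2r)-2\omega(1-\omega)(1-2r)+O(\omega/M)=\omega^2(1-2r)+O(\omega/M).
\]
Hence $|H'-H|\le(p'-p)/500$, and $|H-0.005|\le0.0003$ throughout. Each far step increases $p$ by at least $\lambda^2$. So within $O(m^2)$ steps there is a first iterate with $\|v'\|_\infty\le M$.

In the step that produces it, $\|w\|=O(\lambda)$. Thus $v'$ is admissible and
\[
\|v'\|_\infty=\big(1/p'-1+O(1/M)\big)\|v\|_\infty .
\]
This forces $p'>0.49$ and $\|v'\|_\infty\ge M/2$, so the iterate is not caught. The bound on $H$ then gives $p'\in[0.547,0.552]$.

Since $p$ increases by at most $0.016$ per step, some intermediate iterate has $|p-\frac12|\le0.008$. There $\|w\|\ge0.0676$ and $r\le0.514$. Its error is at least $\|w\|/r-O(\lambda)>1/8$.
\end{proof}

The conclusion of Lemma \ref{lem:burst} implies the hypothesis of Lemma \ref{lem:enter}. So once that hypothesis holds, the three lemmas repeat forever and BIHT fails recurrently.

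\subsection{Trapping sites exist}

Let $\Pi$ be a Poisson process of rows $(g,b)\in\R^{n-1}\times\R$ whose intensity is standard Gaussian measure times Lebesgue measure.

\begin{lemma}[Realizing the design]\label{lem:poisson}
With positive probability, the field of $\Pi$ satisfies \eqref{eq:G} for all $v\in\R^{n-1}$.
\end{lemma}
\begin{proof}
Let $\Pi_R$ consist of the finitely many points with $|b|\le R\|g\|$. The mean field of $\Pi$ is $v$, and that of $\Pi_R$ is $H_R(v)=2\E[g\min\{\ip gv_+,R\|g\|\}]$. Let $C_R(v)$ clip each coordinate of $v$ to $[-R,R]$. Both $H_R(v)$ and $C_R(v)$ equal $v$ for $\|v\|\le R$, and their difference always has norm at most $3nR$.

Fix an integer $J\ge18n/\zeta$. For $R\ge2^J$, define
\[
\Lambda(v)=\frac1J\sum_{j=1}^J\big(\Gamma(C_{2^j}(v))+H_R(v)-H_{2^j}(v)\big).
\]
Since $\Gamma(C_{2^j}(v))=\Gamma(v)-v+C_{2^j}(v)$,
\begin{equation}\label{eq:Lambda}
\|\Lambda(v)+v-H_R(v)-\Gamma(v)\|\le\frac1J\sum_{j:\,2^j<\|v\|}3n2^j\le\frac\zeta3\|v\| .
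\end{equation}

The field of $\Pi\setminus\Pi_R$ has mean $v-H_R(v)$. Its fluctuation $X(v)$ vanishes for $\|v\|\le R$. We use the maximal inequality for VC classes \cite[Theorems 2.6.7 and 2.14.1]{VW}: the expected supremum of a centered sum of $N$ i.i.d.\ terms is at most $C\sqrt N$ times the $L^2$ norm of the envelope, where $C$ depends only on the VC dimension. Separating sets are symmetric differences of halfspaces, and for $\|v\|\le L$ an envelope is $\|g\|\one\{|b|\le L\|g\|\}$. Conditioning on the Poisson number of points, whose standard deviation is $O(\sqrt L)$, gives $\E\sup_{\|v\|\le L}\|X(v)\|=O(\sqrt L)$. Summing over $L=2^iR$ yields $\E\sup_{v\ne0}\|X(v)\|/\|v\|=O(R^{-1/2})$. Fix $R$ so that this supremum is at most $\zeta/3$ with probability at least $1/2$.

By independence and \eqref{eq:Lambda}, it remains to show that the field of $\Pi_R$ is within $\zeta(1+\|v\|)/3$ of $\Lambda$ with positive probability. We can write
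\[
\Lambda(v)=\int u\,\one\{\ip uv>l\}\,d\mu(u,l)
\]
for a finite \emph{positive} measure $\mu$ on pairs of a unit vector $u$ and a distance $l\in[0,R]$. For $\Gamma\circ C_{2^j}$, use the directions $\pm f_i$ with densities $\Gamma_i'(\pm l)$ on $[0,2^j]$. The term $H_R-H_{2^j}$ is the mean field of $\Pi_R\setminus\Pi_{2^j}$, so it has this form too.

The measure $\mu$ gives no mass to any set $\{\ip uv=l\}$. So if $\mu_i\to\mu$ weakly, their fields converge to $\Lambda$ uniformly on compact sets, under any convention for ties. These fields are also uniformly bounded. Hence every measure in some weak neighborhood of $\mu$ gives the required approximation.

A row $(g,b)$ corresponds to an atom of mass $\|g\|$ at $(\sign(b)\bar g,\,|b|/\|g\|)$. Finite sums of such atoms are weakly dense and depend continuously on the rows. So a nonempty open set of finite configurations works, and $\Pi_R$ lies in it with positive probability.
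\end{proof}

\begin{lemma}[Finding a site]\label{lem:sites}
For $s\ge3$, let $\tau=m^{-1/20}$ and fix $N=\lceil m^{1/10}\rceil$ sites at mutual distances $\Omega(1/N)$. With probability $1-o(1)$, one of them is trapping. For $s=2$ and $\tau=\zeta^2$, the site $\be_1$ is trapping with probability bounded away from zero.
\end{lemma}
\begin{proof}
First replace the rows by $\Pi$. The sets $Q_k=\{\|g+f_1/s-\zeta\nu_k\|\le\zeta^2,\ |b|\le1\}$ are disjoint. A point in $Q_k$ makes the field jump by at least $1/(2s)$ within distance $2s+1$ of the origin, which \eqref{eq:G} forbids. So by Lemma \ref{lem:poisson}, the points outside $\bigcup_kQ_k$ satisfy \eqref{eq:G} with positive probability.

Independently, each $Q_k$ contains exactly one point with positive probability. Given their $g_k$, the vector $(b_k)_k$ is uniform on $[-1,1]^s$. By \eqref{eq:simplex}, the linear map $(\vs,\tau')\mapsto(b_k)_k$ is invertible. By compactness, its determinant is bounded above and away from zero. Hence $\Pi$ is trapping with probability at least $c_0\tau$, where $c_0>0$ does not depend on $m$.

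For $A$, whether a site $z$ is trapping depends only on the rows in $W_z=\{|b|\le\|g\|\log^2m\}$. A row lies in $W_z$ with probability $O(\log^2m/m)$. For two of our sites, it lies in $W_z\cap W_{z'}$ with probability $O(N\log^4m/m^2)$. By Le Cam's inequality, the rows in $W=\bigcup_zW_z$ are within total variation $m\Pr(a_1\in W)^2$ of a Poisson process. Except when a point falls in an overlap, its restrictions to the sets $W_z$ agree with independent Poisson processes. In local coordinates, their intensity is $e^{-\lambda^2b^2/2}$ times that of $\Pi$.

These three approximations cost $N^3m^{-1+o(1)}=o(1)$ in total. So no site is trapping with probability at most $(1-c_0\tau)^N+o(1)$. This gives both claims, with $N=1$ for $s=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:recur}}

By Proposition \ref{prop:raic}, $(n,\delta)$-RAIC holds with $\delta=O(\log m/m)$ with probability $1-1/m$. For (b), the initialization $\be_1$ has $p=1$ and $v=0$. It is near and not caught, so Lemma \ref{lem:sites} finishes the proof.

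For (a), take a trapping site from Lemma \ref{lem:sites} and the target of its cage. Let $T'=\lceil\sqrt{\log m}\rceil$. By \eqref{eq:drift}, $r_t=1+o(1)$ for $1\le t\le T'$. By the proof of Theorem \ref{thm:upper}(a), $e_t=O(\delta)$ from some time $O(\log\log m)$ until $T'$. These iterates are admissible and have $\|v\|=O(\log m)$. While they are far, \eqref{eq:far} shows that $\|v\|$ at least halves at each step. So some iterate with $1\le t\le T'$ is near and has $p=1+o(1)$. It remains to show that, with probability $1-o(1)$, no cage at any of the $N$ sites has a caught iterate at a time $1\le t\le T'$.

Let $\varrho=\log m/m$. With probability $1-o(1)$, every ball of radius $\varrho$ whose center has norm at least $1/2$ contains only $(\log m)^{O(1)}$ sign patterns. To see this, cover the sphere by a fixed family of $m^{O(1)}$ caps of radius $O(\varrho)$, so that the directions of each such ball lie in one cap. By the Chernoff bound, each cap meets $O(\log m)$ hyperplanes, and these produce $O(\log^nm)$ patterns.

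Fix a site $z$ and an ordered list $I$ of $s$ rows. Condition on $x_0$, on the other rows and on $(g_k)_{k\in I}$. The vector $(b_k)_{k\in I}$ then has density at most $m^{-s}$. Define \emph{candidate} sequences by $\hat x_0=x_0$ and
\[
\hat x_{t+1}=\cT_{U_t}\Big(\hat x_t+\frac\lambda2\sum_{i\notin I}(y_i-y_{t,i})a_i-\lambda\sum_{k\in I_t}g_k\Big),\qquad 0\le t<T' .
\]
Here $U_t\subseteq[n]$ and $I_t\subseteq I$ are arbitrary. On the rows outside $I$, $y$ is the sign pattern of any point within $\varrho$ of $z$, and $y_0$ is that of $x_0$. For $t\ge1$, we require $\|\hat x_t\|\ge1/2$ and let $y_t$ be the pattern of any point within $\varrho$ of $\hat x_t$. The set of candidates does not depend on $(b_k)_{k\in I}$. On the event above, it has $(\log m)^{O(T')}=m^{o(1)}$ members.

Suppose $I$ is a cage. Dropping the terms $\lambda^2b_kz$ from the true updates, while keeping the same mismatches and supports, changes $x_t$ by at most $ts\lambda^2$. The result is therefore a candidate. If $x_t$ is caught, then $\vs$ is within $2s\tau/\zeta$ of the local coordinate of one of $m^{o(1)}$ candidate points. Together with $0<\tau'\le\tau$, this confines $(b_k)_{k\in I}$ to a set of volume $m^{o(1)}\tau^s$. A union bound over the sites and the at most $m^s$ lists $I$ gives total probability at most
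\[
N\tau^sm^{o(1)}=m^{1/10-s/20+o(1)}=o(1),
\]
because $s\ge3$. \qed

\section{Deferred proofs: wide matrices}\label{app:wide}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
Put $\ell=\log n$ and $L=\ell^{0.9}$. All random events below have probability $1-o(1)$. By Proposition \ref{prop:raic}, we may assume $(6,\delta)$-RAIC with $\delta\asymp\ell/m$.

\emph{The instance.} Reveal the first row. After relabeling columns and possibly negating one, it has three properties. Its entry of largest magnitude is $A_{12}=\mu\asymp\sqrt\ell$. Its first entry is $A_{11}=-\kappa$ with $m^{-2}\le\kappa\le2m^{-2}$. At least $n^{1/4}$ further indices $j$ satisfy $2L\le-m^2A_{1j}/\lambda\le3L$.

Let $\xs$ be the direction of $\be_1+m^{-3/2}\be_2$. Then $y_1=1$, and no row $i\ge2$ separates $\xs$ from $\be_1$.

Condition also on the first column. Row $i\ge2$ separates $\be_1$ from $\be_1+3\lambda L\be_j$ with some probability $q_i\le1/2$, independently over $i$ and $j$. Since $\E\sum_iq_i=O(L)$, we may assume $\sum_iq_i\le\ell^{0.95}$. Then $\prod_i(1-q_i)\ge n^{-o(1)}$, so one of our $n^{1/4}$ indices $j$ has no such row. For this $j$, put $L'=-A_{1j}/(\kappa\lambda)\in[L,3L]$. Let $x_0$ be the direction of $\be_1+\lambda L'\be_j$.

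\emph{The drain.} On the ray through $x_0$, only the first row is mismatched. Its restriction to $\{1,j\}$ is $-\kappa(\be_1+\lambda L'\be_j)$. So the iterates are $p(\be_1+\lambda L'\be_j)$, with $p$ decreasing by $\kappa\lambda$ per step, until $pL'$ falls to $\mu$. This takes $\Theta(m^3)$ steps. The iterate then becomes $p\be_1+\lambda\mu\be_2$, with $p\asymp\ell^{-0.4}$ and $L\le\mu/p\le4L$.

At this iterate, the first row is matched and every mismatched row pushes the second coordinate down. The mismatched rows include all rows $i\ge2$ that separate $\be_1$ from $\be_1+\lambda L\be_2$. The push from these rows has mean $(1-o(1))\lambda L$ and variance $O(\lambda^2L)$, so it is at least $\frac34\lambda L$. By RAIC, every coordinate moves by $O(\delta)=o(p)$. Hence the next iterate has norm $(1+o(1))p=o(1)$, and one of its entries other than the first has magnitude at least $\lambda L/2$. Its error is $\Omega(\lambda\ell^{1.3})=\Omega(\delta\ell^{0.3})$.

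\emph{The growth.} Suppose $\delta\ell^{0.2}\le e_t\le1/8$. Then $\be_1+(r_t-1)u_t$ is $2$-sparse, so \eqref{eq:dense} and Lemma \ref{lem:ht}(i) give
\[
x_{t+1}=\be_1+(r_t-1)u_t+o(e_t).
\]
In particular, $r_{t+1}\le r_t+(1+o(1))e_t$. If the error has at least doubled at each step of this phase so far, summing gives $r_t,r_{t+1}\le0.26$. The part of $x_{t+1}$ outside the first coordinate has norm at least $0.99(1-r_t)e_t$, and so $e_{t+1}\ge2e_t$. By induction, the error keeps doubling until it exceeds $1/8$.
\end{proof}

\end{document}
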